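\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\mm}{/\!/}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}
\title{The Adams filtration of a spherical class in an infinite loop space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the mod $p$ Hurewicz map of the infinite loop space of a bounded below spectrum $X$. We show that a class in $\pi_dX$ with nonzero Hurewicz image has Adams filtration at most $\log_p\log_p d+O(1)$, an exponential improvement on Kuhn's bound. If $X$ is a finite spectrum or an $MU$-module, we obtain a bound which does not depend on $d$. This proves Kuhn's generalization of the Curtis conjecture for all finite spectra, at all primes. The main tool is a filtered realization of $A\mm A(n)$ which exists for every $n$.
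\end{abstract}
\end{frontmatter}

\section{Introduction}

\noindent Fix a prime $p$, and take all homology with coefficients in $\F=\mathbb{Z}/p$. For a spectrum $X$ and $d\geq 1$, let
\[ h\colon \pi_dX=\pi_d\Omega^\infty X\to H_d(\Omega^\infty X) \]
be the Hurewicz map. We prove the following bounds on the classes which it detects.

\begin{thm}\label{T:main}
Let $k\geq 0$ and let $X$ be a spectrum with $\pi_iX=0$ for $i<-k$. Suppose that $\alpha\in\pi_dX$ has mod $p$ Adams filtration $s$ and that $h(\alpha)\neq 0$.
\begin{enumerate}
\item[(a)] We always have $s<k+8+\log_p(1+\log_pd)$.
\item[(b)] If $H_iX=0$ for $i>d/2$, then $s<2k+8$.
\item[(c)] If $X$ is an $MU$-module, then $s<k+8$.
\end{enumerate}
\end{thm}

Using (b) in large degrees and (a) in the remaining ones gives a bound for all degrees at once.

\begin{cor}\label{C:finite}
Suppose in addition that $H_iX=0$ for $i>w$, where $w\geq 1$. Then $h$ vanishes on every class of Adams filtration at least $2k+8+\log_p(1+\log_p 2w)$. In particular, for every finite spectrum the Hurewicz map vanishes above some fixed Adams filtration.
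\end{cor}

The problem comes from the theory of homology operations. The Adams resolution of $X$ gives a cosimplicial infinite loop space. Its homotopy spectral sequence is the Adams spectral sequence in positive stems, and its mod 2 homology spectral sequence carries the Araki--Kudo operations of Turner \cite{turner} and Hackney \cite{hackney}. For a suspension spectrum, Lannes and Zarati related Adams filtration $s$ to words of length $s$ in the Araki--Kudo operations; see \cite{lz,lannes} and \cite[\S1.3]{kuhn}. One would like to know how long the words representing spherical classes can be.

For the sphere at $p=2$, Curtis \cite{curtis} predicted that $h$ detects only the classes of Hopf or Kervaire invariant one, which have filtration at most 2. This was recently proved in \cite{openai}, using the stable splitting of free infinite loop spaces and the structure of the Dickson algebras. H\uppercase{}u\kern-.1em'ng has conjectured the same bound on filtration for all suspension spectra; see \cite{hungpowell}.

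A general infinite loop space has no such splitting, and here the closest earlier work is Kuhn's \cite[\S1.2]{kuhn}. He proved that if $X$ is $(c-1)$-connected with $c>0$, then $h(\alpha)\neq0$ forces $s\leq\log_p(d/c)$. He deduced that $s$ is bounded when $H^*X$ is finitely presented over the Steenrod algebra $A$, and he conjectured that $s$ is bounded whenever $H^*X$ is finitely generated. A nonzero finite $A$-module is never finitely presented, so finite spectra are the first case of the conjecture which his theorem leaves open.

Corollary~\ref{C:finite} settles that case, and Theorem~\ref{T:main}(c) settles the case of $MU$-modules with no finiteness hypothesis. We do not prove Kuhn's conjecture in full: for an arbitrary spectrum with finitely generated cohomology we obtain only (a). We also do not determine whether the term $\log_p\log_pd$ is necessary. The constant 8 has not been optimized, and for spheres at $p=2$ the result of \cite{openai} is sharper than ours.

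Here are two applications. First, let $Z$ be a finite complex and take $X=\Sigma^{-k}\Sigma^\infty Z$. The spherical classes of the iterated loop space $\Omega^kQZ$ then come from a bounded range of Adams filtrations in $\pi_*^S(Z)$, and in large degrees this range depends only on $k$. Second, let $K$ be a commutative $H\F$-algebra. Each component of its space of units is a product of mod $p$ Eilenberg--MacLane spaces, so $h$ is injective for the spectrum $gl_1K$. Every nonzero element of $\pi_d\,gl_1K$ therefore has Adams filtration less than $8+\log_p(1+\log_pd)$.

The idea of the proof is as follows. Suppose that there were a spectrum with cohomology $A\mm A(n)$. Its unit would kill $\alpha$ (in a suitable sense) when $p^n$ is small compared with $d$. The fiber of its unit would be about $p^n$-connected, so Kuhn's estimate would apply to it when $p^{n+s}$ is large compared with $d$. For large $s$ both conditions could be met. However, such spectra do not exist for large $n$, by Hopf invariant one.

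We construct a substitute, a filtered object whose successive layers are $A\mm A(n)$, $A\mm A(n-1)$, $A\mm A(n-2)$, and so on. Each layer loses a factor of $p$ in connectivity. It also raises Adams filtration by one, which gains a factor of $p$ in Kuhn's estimate. The two effects cancel exactly. The construction is an obstruction argument in synthetic spectra, in the spirit of \cite{burklund}.

We first fix notation and state the results that we quote.

\subsection{Synthetic Spectra and Adams Filtration}

Comodules are graded comodules over the dual Steenrod algebra $A_*$, and $N[m]$ denotes $N$ with its degrees raised by $m$.

We use Pstr\k{a}gowski's category of $H\F$-synthetic spectra \cite[\S4]{pstragowski}; see also \cite[\S9, Appendix A]{bhs}. It is a stable symmetric monoidal $\infty$-category, and it receives a fully faithful symmetric monoidal functor $\nu$ from spectra. Put $\one=\nu S^0$ and $S^{n,s}=\Sigma^{-s}\nu S^{n+s}$, so that $\Sigma\one=S^{1,-1}$. There is a canonical map $\tau\colon S^{0,-1}\to\one$. For a synthetic spectrum $Z$ and a finite spectrum $T$, write
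\[ Z\sh{a}=S^{0,-a}\otimes Z,\qquad [T,Z]^{n,s}=[S^{n,s}\otimes\nu T,Z]. \]
Then
\begin{equation}\label{E:shift}
[T,Z\sh{a}]^{n,s}=[T,Z]^{n,s+a},\qquad [T,\Sigma Z]^{n,s}=[T,Z]^{n-1,s+1}.
\end{equation}
We need four facts from these references.
\begin{enumerate}
\item[(S1)] The heart of the natural $t$-structure is the category of comodules, and we regard comodules as synthetic spectra. Short exact sequences become cofiber sequences and increasing unions become colimits. We have $\one/\tau=\F$, and $N\otimes\nu X=N\otimes H_*X$ for every comodule $N$ and spectrum $X$.
\item[(S2)] For a comodule $N$, there is a natural isomorphism
\[ [T,N]^{n,s}\cong\Ext_{A_*}^{s,n+s}(H_*T,N). \]
\item[(S3)] A map $T\to X$ has Adams filtration at least $s$ if and only if it is in the image of
\[ \tau^s\colon[T,\nu X]^{0,s}\to[T,\nu X]^{0,0}=[T,X]. \]
\item[(S4)] The connecting map of the cofiber sequence $\F\sh{1}\to\one/\tau^2\to\F$ induces the Adams differential $d_2$ of the sphere, up to sign.
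\end{enumerate}

\subsection{Dual Brown--Gitler Spectra}

Let $F(n)$ be the free unstable $A$-module on a class $\iota_n$ of degree $n$. It agrees with $\Sigma^nA$ in degrees at most $2n$. Let $J(n)$ be the Brown--Gitler module: maps from an unstable module $M$ to $J(n)$ correspond to linear functionals on $M^n$. The module $J(n)$ is finite, vanishes above degree $n$, and is spanned in degree $n$ by a single \emph{top class}.

For $n\geq3$ there are the Mahowald exact sequences \cite[\S2.3]{schwartz}
\begin{equation}\label{E:mahowald}
0\to\Sigma J(n-1)\to J(n)\to J'\to0.
\end{equation}
Here $J'=J(n^\flat)$ when $n^\flat$ is defined and $J'=0$ otherwise, where
\[ (2i)^\flat=i\quad(p=2),\qquad (2pi)^\flat=2i,\quad(2pi+2)^\flat=2i+1\quad(p\text{ odd}). \]
In all cases
\begin{equation}\label{E:flat}
n^\flat\geq2\qquad\text{and}\qquad p(n^\flat-1)\leq n-2.
\end{equation}

For $n\geq2$ there is a finite $p$-torsion spectrum $T(n)$ with $H^*T(n)=J(n)$ and the following properties \cite{goerss,lannes,glm,hunterkuhn}.
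\begin{enumerate}
\item[(T1)] The spectrum $T(n)$ is a retract of a suspension spectrum.
\item[(T2)] If $Y$ is a retract of a suspension spectrum, then every $A$-linear map $H^*Y\to J(n)$ is induced by a map $T(n)\to Y$.
\end{enumerate}
We also put $T(0)=S^0$. A \emph{top map} is a map
\[ T(n')\to\Sigma^{n'-n}T(n) \]
which is an isomorphism on $H^{n'}$. By (T1) and (T2), top maps exist whenever $n'\geq n$ and neither index is $1$. Composites of suitably suspended top maps are top maps.

\subsection{Outline}

Section~\ref{S:bg} reduces the vanishing of $h(\alpha)$ to the vanishing of a map out of $T(d)$, and gives the connectivity estimate for such maps. Section~\ref{S:sub} collects what we need about finite subalgebras of $A$. The filtered realization $R$ of $A\mm A(n)$ is built in Section~\ref{S:real}. In Section~\ref{S:vanish} we show that our map vanishes after tensoring with $R$. In Section~\ref{S:proof} we show that this implies that the map is null, which proves Theorem~\ref{T:main}.

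\section{Maps out of \texorpdfstring{$T(n)$}{T(n)}}\label{S:bg}

The use of $T(n)$ to study the Hurewicz map goes back to Goerss and Lannes. We need only the easy direction of their theory.

\begin{lem}\label{L:criterion}
Let $d\geq2$, let $\pi\colon T(d)\to S^d$ be a top map, and let $\alpha\in\pi_dX$. If $\alpha\pi$ is null, then $h(\alpha)=0$.
\end{lem}
\begin{proof}
Choose a retraction $r\colon\Sigma^\infty Z\to T(d)$, and let $g\colon Z\to QS^d$ be adjoint to $\pi r$. The map $\pi r$ is onto on $H_d$, and the counit induces an isomorphism $H_d(QS^d)\to H_d(S^d)$. So the class $\iota$ of the bottom cell of $QS^d$ is in the image of $g_*$. Since $\Omega^\infty\alpha\circ g$ is null, $h(\alpha)=(\Omega^\infty\alpha)_*\iota=0$.
\end{proof}

The next estimate is an algebraic counterpart of Kuhn's connectivity theorem, of a kind familiar from the derived functors of destabilization \cite{lz}. We need it for modules with classes in negative degrees, so we give a proof. Define an increasing function on the integers by
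\[ \mu(m)=\begin{cases}m-1&m\geq2\\ p^{m-2}&m\leq2.\end{cases} \]
Notice that
\begin{equation}\label{E:mu}
\mu(m-1)\geq\mu(m)/p\qquad\text{for all }m.
\end{equation}

\begin{prop}\label{P:connectivity}
Let $n\geq2$ and $\sigma\geq0$, and let $N$ be a comodule concentrated in degrees at least $m$. If $n\leq p^\sigma\mu(m)$, then $[T(n),N]^{0,\sigma}=0$.
\end{prop}
\begin{proof}
The comodule $N$ is the union of its finite subcomodules, $H_*T(n)$ is finite, and $\mu$ is increasing. So it is enough to treat $N=\F[m]$. By (S2) and duality, the group in question is then
\[ V(\sigma,m,n)=\Ext_A^\sigma(\Sigma^{m-\sigma}\F,J(n)). \]
We show by induction on $\sigma$, for all $m$ and all $n\geq 2$, that
\[ V(\sigma,m,n)\neq0\quad\Longrightarrow\quad n-1\geq p^\sigma\mu(m). \]
If $V(0,m,n)\neq0$, then $m\leq n$, so $\mu(m)\leq\mu(n)=n-1$.

Now let $\sigma\geq1$ and $V(\sigma,m,n)\neq0$. We may assume that $p^\sigma\mu(m)\geq1$, as otherwise there is nothing to prove. This assumption gives
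\begin{equation}\label{E:increment}
p^\sigma\big(\mu(i+1)-\mu(i)\big)\geq1\qquad\text{for all }i\geq m.
\end{equation}
Indeed, the left side is $p^\sigma$ for $i\geq2$ and is $(p-1)p^\sigma\mu(i)$ for $i\leq1$.

The top class determines a map from $\Sigma^{-r}J(r)$ to the linear dual of $A$, which is an injective module. This map is an isomorphism in degrees at least $-r/2$. Since $\Ext_A^\sigma(\Sigma^c\F,-)$ depends only on the part of a module in degrees at least $c$, we have $V(\sigma,m+j,n+j)=0$ for large $j$. Take the least $j\geq1$ for which this group vanishes.

The sequence \eqref{E:mahowald} for $J(n+j)$ gives an exact sequence
\[ \Ext_A^{\sigma-1}(\Sigma^{m+j-\sigma}\F,J')\to V(\sigma,m+j-1,n+j-1)\to0 \]
whose middle term is nonzero. Hence $n'=(n+j)^\flat$ is defined and $V(\sigma-1,m+j-1,n')\neq0$. By \eqref{E:flat}, the inductive hypothesis, and \eqref{E:increment},
\[ n+j-2\geq p(n'-1)\geq p^\sigma\mu(m+j-1)\geq p^\sigma\mu(m)+j-1. \qedhere \]
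\end{proof}

\begin{cor}\label{C:null}
Let $k\geq0$, let $\pi_iX=0$ for $i<-k$, and let $2\leq n\leq p^{\sigma-k-2}$. Then every map $T(n)\to X$ of Adams filtration at least $\sigma$ is null.
\end{cor}
\begin{proof}
The function spectrum $F(T(n),X)$ is bounded below and is annihilated by a power of $p$, so its Adams spectral sequence converges conditionally. By Proposition~\ref{P:connectivity}, applied to shifts of $H_*X$, each stem of the $E_2$ page is nonzero in only finitely many filtrations. Thus convergence is strong \cite[Theorem 7.1]{boardman}. Since $\mu(-k)=p^{-k-2}$, the same proposition shows that stem zero vanishes in filtrations at least $\sigma$.
\end{proof}

\section{Finite Subalgebras}\label{S:sub}

Put $q=1$ if $p=2$ and $q=2p-2$ if $p$ is odd. For $e\geq0$, let $B_e$ be the sub-Hopf algebra of $A$ generated by the elements of degree less than $qp^e$. Thus $B_e=A(e-1)$ for $p=2$, with $B_0=\F$, and $B_e=A(e)$ for odd $p$. Let $\omega_e$ be the top degree of $B_e$, and define comodules
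\[ M_e=(A\mm B_e)_*,\qquad \bar M_e=M_e/\F. \]
We write $\Ext_{B_e}$ for $\Ext$ of comodules over the dual of $B_e$. By (S2) and change of rings,
\begin{equation}\label{E:change}
[T,M_e\otimes N]^{n,s}\cong\Ext_{B_e}^{s,n+s}(H_*T,N).
\end{equation}

\begin{lem}\label{L:degrees}
Let $e\geq0$.
\begin{enumerate}
\item[(1)] The comodule $\bar M_e$ is concentrated in degrees at least $qp^e$. If $p=2$ and $e\geq1$, its part in degrees less than $3\cdot2^{e-1}$ is $\F[2^e]$.
\item[(2)] The group $\Ext_{B_e}^{u,t}(\F,\F)$ vanishes if $p=2$ and $t>u(2^e-1)$, or if $p$ is odd and $t>up^{e+1}$. In particular it vanishes for $t>uqp^e$.
\item[(3)] We have $\omega_0\leq1$ and $\omega_e\leq2(e+1)qp^e$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the standard description of these algebras \cite[Chapter 3]{ravenel}. The dual of $B_e$ has as a basis the monomials $\xi_1^{r_1}\cdots\xi_e^{r_e}$ with $r_i<p^{e+1-i}$, multiplied, for odd $p$, by square-free monomials in Milnor's generators $\tau_0,\dots,\tau_e$. The algebra $M_e$ is generated by the conjugates of $\xi_i^{p^{e+1-i}}$ for $i\leq e$, of $\xi_i$ for $i>e$, and, for odd $p$, of $\tau_i$ for $i>e$. Their degrees give (1).

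For (2) we use the May spectral sequence. If $p=2$, its generators $h_{i,j}$ have $i+j\leq e$ and bidegree $(1,2^{i+j}-2^j)$. If $p$ is odd, its generators in filtration 1 have degree less than $2p^e$, and its generators in filtration 2 have degree less than $2p^{e+1}$.

For (3), the top monomial has degree at most $e2^{e+1}$ if $p=2$. If $p$ is odd, it has degree at most $2ep^{e+1}+2(e+1)p^e$, and $p+1\leq q$.
\end{proof}

Long top maps are invisible to a finite subalgebra.

\begin{prop}\label{P:free}
Let $B\subset A$ be a finite sub-Hopf algebra with top degree $\omega$, and let $f\colon T(n')\to\Sigma^{n'-n}T(n)$ be a top map with $n'-n\geq2\omega$. Then $f$ induces the zero map on $\Ext_B^{u,*}(H_*(-),N)$ for all $u\geq1$ and all $N$.
\end{prop}
\begin{proof}
It is enough to factor $H^*f$ through a free $B$-module. Put $j=n'-n$ and $i=j-\omega$, and let $\theta$ span the top degree of $B$. Since $i\geq\omega$, the element $\theta\iota_i\in F(i)^j$ is nonzero. So there is a map $F(i)\to J(j)$ taking $\theta\iota_i$ to the top class. Let $x$ be the image of $\iota_i$. As $\theta$ spans the socle of $B$ and $\theta x\neq0$, the module $Bx$ is free.

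The tensor product of the top classes determines an $A$-linear map $J(j)\otimes J(n)\to J(n')$. Consider the composite
\[ \Sigma^jJ(n)\xrightarrow{\ \theta x\otimes-\ }Bx\otimes J(n)\subset J(j)\otimes J(n)\to J(n'). \]
It is $A$-linear because $\theta x$ is the top class, and it is nonzero in degree $n'$. By the universal property of $J(n')$, it is a nonzero multiple of $H^*f$. Finally, $Bx\otimes J(n)$ is a free $B$-module.
\end{proof}

\section{A Filtered Realization of \texorpdfstring{$A\mm B_e$}{A//B}}\label{S:real}

Write $\one_a=\one/\tau^{a+1}$, so that $\one_0=\F$ and $\one_{-1}=0$. There are cofiber sequences
\[ \F\sh{a}\xrightarrow{\tau^a}\one_a\to\one_{a-1}\xrightarrow{\delta_a}\Sigma\F\sh{a}. \]
Thus $\one_e$ is built from the layers $\F\sh{a}$ for $0\leq a\leq e$. We will enlarge the layer $\F\sh{a}$ to $M_{e-a}\sh{a}$.

\begin{thm}\label{T:real}
Fix $e\geq0$ and put $R_{-1}=0$. For $0\leq a\leq e$ there are synthetic spectra $R_a$ and maps of cofiber sequences
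\[
\begin{array}{ccccc}
\F\sh{a}&\longrightarrow&\one_a&\longrightarrow&\one_{a-1}\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
M_{e-a}\sh{a}&\longrightarrow&R_a&\longrightarrow&R_{a-1}
\end{array}
\]
in which the left vertical map is the unit. Consequently the cofibers $C_a$ of the maps $\one_a\to R_a$ fit into cofiber sequences
\begin{equation}\label{E:C}
\bar M_{e-a}\sh{a}\to C_a\to C_{a-1}.
\end{equation}
\end{thm}

We first calculate the obstruction groups. All but one of them vanish for degree reasons.

\begin{lem}\label{L:obstruction}
Let $c\geq0$, $i\geq1$ and $m\geq qp^{c+i}$. The space
\[ \Map\big(\F[m],\Sigma^2M_c\sh{i}\big) \]
is contractible, except possibly when $p=2$, $i=1$ and $m<3\cdot2^c$. In that case, restriction along $S^{m,0}\to\F[m]$ embeds its $\pi_0$ in $\Ext_{B_c}^{3,m+1}(\F,\F)$.
\end{lem}
\begin{proof}
Since $\F[m]=S^{m,0}/\tau$, there is a cofiber sequence $S^{m,0}\to\F[m]\to S^{m+1,-2}$. By \eqref{E:shift} and \eqref{E:change}, for $j\geq0$ it gives an exact sequence
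\[ \Ext_{B_c}^{i-j,\,m+i-1}(\F,\F)\to\pi_j\Map\big(\F[m],\Sigma^2M_c\sh{i}\big)\to\Ext_{B_c}^{i+2-j,\,m+i}(\F,\F). \]
Both outer groups have filtration at most $i+2$ and internal degree at least $m$. We apply Lemma~\ref{L:degrees}(2).

If $p$ is odd, then $i+2<(2p-2)p^{i-1}$, so $(i+2)p^{c+1}<m$ and both groups vanish. If $p=2$ and $i\geq2$, then $i+2\leq2^i$, so $(i+2)(2^c-1)<m$ and again both vanish. If $p=2$ and $i=1$, the left group vanishes because $2^c-1<m$, and the right group vanishes when $m\geq3\cdot2^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:real}]
Take $R_0=M_e$. Let $1\leq a\leq e$, suppose that $R_{a-1}$ has been constructed, and put $c=e-a$. It is enough to extend the composite
\[ \kappa\colon\one_{a-1}\xrightarrow{\delta_a}\Sigma\F\sh{a}\to\Sigma M_c\sh{a} \]
over $R_{a-1}$. Indeed, we may then define $R_a$ to be the fiber of the extension, and the resulting commutative square gives the required map of cofiber sequences. The obstruction to extending $\kappa$ is the composite
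\[ o\colon C_{a-1}\to\Sigma\one_{a-1}\xrightarrow{\Sigma\kappa}\Sigma^2M_c\sh{a}. \]

By \eqref{E:C}, the source of $o$ is built from the objects $\bar M_{c+i}\sh{a-i}$ for $1\leq i\leq a$. Filter each $\bar M_{c+i}$ by degree. By Lemma~\ref{L:degrees}(1), $C_{a-1}$ is then built, using extensions and sequential colimits, from cells
\[ \F[m]\sh{a-i},\qquad m\geq qp^{c+i}. \]
The objects whose mapping space to $\Sigma^2M_c\sh{a}$ is contractible are closed under extensions and colimits. If $p$ is odd, every cell has this property by Lemma~\ref{L:obstruction}, so $o=0$.

Now let $p=2$ and put $m=2^{c+1}$. By Lemmas~\ref{L:degrees}(1) and~\ref{L:obstruction}, the only exceptional cell is the bottom cell of $\bar M_{c+1}\sh{a-1}$. The cofiber of its inclusion in $C_{a-1}$ is built from the other cells. So, by the last part of Lemma~\ref{L:obstruction}, $o$ vanishes as soon as its restriction along
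\[ S^{m,0}\sh{a-1}\to\bar M_{c+1}\sh{a-1}\to C_{a-1} \]
does. We identify this restriction.

By the map of cofiber sequences at stage $a-1$, the composite $\bar M_{c+1}\sh{a-1}\to C_{a-1}\to\Sigma\one_{a-1}$ factors as
\[ \bar M_{c+1}\sh{a-1}\to\Sigma\F\sh{a-1}\xrightarrow{\tau^{a-1}}\Sigma\one_{a-1}. \]
On the bottom cell, the first map is an element of $\Ext_{A_*}^{1,m}(\F,\F)=\F\{h_{c+1}\}$. We also have $\delta_a\circ\tau^{a-1}=\delta_1\sh{a-1}$, since multiplication by $\tau^{a-1}$ maps the cofiber sequence defining $\delta_1\sh{a-1}$ to the one defining $\delta_a$. By (S4), the restriction of $o$ is therefore a multiple of the image of $d_2(h_{c+1})$ in $\Ext_{B_c}^{3,m+1}(\F,\F)$.

By Adams's theorem \cite{adams}, \cite[\S3.4]{ravenel}, $d_2(h_{c+1})$ is $h_0h_c^2$ for $c\geq3$ and is zero otherwise. The class $h_c$ has bidegree $(1,2^c)$, so it restricts to zero over $B_c$ by Lemma~\ref{L:degrees}(2). Hence $o=0$.
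\end{proof}

\begin{rem}
The differential $d_2(h_{c+1})=h_0h_c^2$ prevents $A\mm B_{c+1}$ from being the cohomology of a spectrum when $c\geq3$. It dies in the very next smaller subalgebra. This matters, because a loss of $p^2$ in connectivity at each layer would be too much for Proposition~\ref{P:detect} below.
\end{rem}

\section{Vanishing after Tensoring with \texorpdfstring{$R$}{R}}\label{S:vanish}

Fix $e\geq0$ and write $R=R_e$. It receives a unit map $\one\to\one_e\to R$. By (S1), \eqref{E:shift} and \eqref{E:change}, the layers of $R\otimes\nu X$ satisfy
\begin{equation}\label{E:layers}
[T,M_{e-a}\sh{a}\otimes\nu X]^{0,s}\cong\Ext_{B_{e-a}}^{s+a,s+a}(H_*T,H_*X),
\end{equation}
naturally in $T$.

\begin{prop}\label{P:vanish}
Let $X$ be bounded below, let $d\geq2$ and $s\geq1$, and let $\tilde\alpha\in[S^d,\nu X]^{0,s}$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $d\geq2(\omega_0+\dots+\omega_e)$;
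\item[(ii)] $H_iX=0$ for $i>d-sqp^e$;
\item[(iii)] $X=MU\wedge Y$ and $d\geq8qp^e$.
\end{enumerate}
Then there is a top map $\pi\colon T(d)\to S^d$ such that $\pi^*\tilde\alpha$ maps to zero in $[T(d),R\otimes\nu X]^{0,s}$.
\end{prop}
\begin{proof}
(i) Put $n_{-1}=0$ and $n_a=n_{a-1}+2\omega_{e-a}$, so that $n_e\leq d$. Let $T_a=\Sigma^{d-n_a}T(n_a)$. Choose suspended top maps
\[ T(d)\to T_e\to T_{e-1}\to\dots\to T_0\to T_{-1}=S^d, \]
and let $\pi$ be their composite. We claim that the image of $\tilde\alpha$ in $[T_a,R_a\otimes\nu X]^{0,s}$ is zero. This is trivial for $a=-1$. If it holds for $a-1$, then the image of $\tilde\alpha$ in $[T_{a-1},R_a\otimes\nu X]^{0,s}$ comes from the group \eqref{E:layers} with $T=T_{a-1}$. Since $s+a\geq1$, that group maps to zero on restriction to $T_a$, by Proposition~\ref{P:free}. This proves the claim, and the case $a=e$ gives the result.

(ii) Take $T=S^d$ in \eqref{E:layers}. A class of $H_*X$ in degree $m$ contributes a subquotient of $\Ext_{B_{e-a}}^{s+a,\,d-m+s+a}(\F,\F)$. Since $s+a\leq sp^a$, we have
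\[ d-m+s+a>sqp^e\geq(s+a)qp^{e-a}. \]
So this group vanishes by Lemma~\ref{L:degrees}(2). Hence $[S^d,R\otimes\nu X]^{0,s}=0$, and any top map will do.

(iii) Let $\Lambda\subset A$ be the exterior algebra on the Milnor primitives $Q_i$, and put $\Lambda_c=\Lambda\cap B_c$. This is generated by the $Q_i$ with $i<c$ if $p=2$, and with $i\leq c$ if $p$ is odd. Its top degree $\omega_c'$ is at most $2qp^c$.

The module $H^*MU$ is free over $A\mm\Lambda$ \cite[\S3.1]{ravenel}, and $A\mm\Lambda$ is free over its sub-Hopf algebra $B_c\mm\Lambda_c$. So, over $B_c$, the comodule $H_*MU$ is coinduced from $\Lambda_c$, and the same is then true of $H_*MU\otimes H_*Y$. By change of rings, the groups \eqref{E:layers} are $\Ext$ groups over $\Lambda_{e-a}$, naturally in $T$. The proof of (i) now applies with $\omega_c'$ in place of $\omega_c$, and $2(\omega_0'+\dots+\omega_e')\leq8qp^e\leq d$.
\end{proof}

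\section{Proof of the Bounds}\label{S:proof}

Proposition~\ref{P:vanish} applies when $e$ is small compared with $\log_pd$. We now show that $R$ loses no information when $e+s$ is large compared with $\log_pd$.

\begin{prop}\label{P:detect}
Let $k\geq0$, let $\pi_iX=0$ for $i<-k$, let $s\geq1$, and suppose that
\begin{equation}\label{E:range}
2\leq d\leq qp^{e+s-k-3}.
\end{equation}
If $\beta\in[T(d),\nu X]^{0,s}$ maps to zero in $[T(d),R\otimes\nu X]^{0,s}$, then the underlying map $\tau^s\beta\colon T(d)\to X$ is null.
\end{prop}
\begin{proof}
The fiber of $\one_e\otimes\nu X\to R\otimes\nu X$ is $\Sigma^{-1}C_e\otimes\nu X$. By \eqref{E:C}, it is built from the layers $\Sigma^{-1}(\bar M_{e-a}\otimes H_*X)\sh{a}$ for $0\leq a\leq e$. By \eqref{E:shift},
\[ [T(d),\Sigma^{-1}(\bar M_{e-a}\otimes H_*X)\sh{a}]^{0,s}=[T(d),N_a]^{0,s+a-1}, \]
where $N_a=(\bar M_{e-a}\otimes H_*X)[-1]$ is concentrated in degrees at least $qp^{e-a}-k-1$. Starting from $\mu(qp^{e-a}+1)=qp^{e-a}$ and applying \eqref{E:mu} a total of $k+2$ times, we find
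\[ p^{s+a-1}\mu(qp^{e-a}-k-1)\geq p^{s+a-1}\cdot qp^{e-a-k-2}=qp^{e+s-k-3}\geq d. \]
Notice that $a$ has cancelled. By Proposition~\ref{P:connectivity}, the group vanishes for every layer.

It follows that $\beta$ maps to zero in $[T(d),\nu X/\tau^{e+1}]^{0,s}$, so $\beta$ is divisible by $\tau^{e+1}$. By (S3), the map $\tau^s\beta$ has Adams filtration at least $s+e+1$. Since $q\leq p^2$, we have $d\leq p^{(s+e+1)-k-2}$, and Corollary~\ref{C:null} shows that this map is null.
\end{proof}

It remains to choose $e$.

\begin{thm}\label{T:null}
Let $k\geq0$, let $\pi_iX=0$ for $i<-k$, and let $d\geq2$. Let $\alpha\in\pi_dX$ have Adams filtration at least $s$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $s\geq k+7+\log_p(1+\log_pd)$;
\item[(b)] $s\geq2k+8$ and $H_iX=0$ for $i>d/2$;
\item[(c)] $s\geq k+7$ and $X$ is an $MU$-module.
\end{enumerate}
Then $\alpha\pi$ is null for some top map $\pi\colon T(d)\to S^d$.
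\end{thm}
\begin{proof}
In case (c), $X$ is a retract of $MU\wedge X$, so we may replace it by that spectrum. By (S3), we can write $\alpha=\tau^s\tilde\alpha$ with $\tilde\alpha\in[S^d,\nu X]^{0,s}$. Let $e\geq0$ be the least integer satisfying \eqref{E:range}. By Proposition~\ref{P:detect}, applied to $\beta=\pi^*\tilde\alpha$, it is enough to verify one of the conditions of Proposition~\ref{P:vanish}.

If $e=0$, then (i) holds because $\omega_0\leq1$. If $e\geq1$, minimality gives
\begin{equation}\label{E:minimal}
qp^e<d/p^{s-k-4}.
\end{equation}

In case (a) we have $p^{s-k-4}\geq8(1+\log_pd)$. In particular $e\leq\log_pd$, so Lemma~\ref{L:degrees}(3) and \eqref{E:minimal} give
\[ 2(\omega_0+\dots+\omega_e)\leq8(e+1)qp^e<d. \]
This is (i).

In case (b) we have $s-k-4\geq s/2$ and $s\geq8$, so $p^{s-k-4}\geq2^{s/2}\geq2s$. By \eqref{E:minimal}, $sqp^e<d/2$, and (ii) follows.

In case (c) we have $p^{s-k-4}\geq8$, and (iii) follows from \eqref{E:minimal}.
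\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that one of the stated bounds fails. If $d\geq2$, then Theorem~\ref{T:null} and Lemma~\ref{L:criterion} give $h(\alpha)=0$.

If $d=1$, apply Theorem~\ref{T:null} to $\Sigma\alpha\in\pi_2\Sigma X$. This is allowed: in (a) we have $\log_p(1+\log_p2)\leq1$, and in (b) the homology of $\Sigma X$ vanishes above degree $1$. The spectrum $T(2)$ is the Moore spectrum $S^1\cup_pe^2$, and a top map $T(2)\to S^2$ is a unit multiple of the pinch map. So $\alpha$ is divisible by $p$, and again $h(\alpha)=0$.
\end{proof}

We close with examples showing that the dependence on $k$ must be at least linear, and that the constant cannot be lowered to the value that suffices for the sphere.

\begin{ex}
Let $p=2$. Adams's element $\mu_{8j+1}\in\pi_{8j+1}S^0$ has Adams filtration $4j+1$ and is not divisible by $2$ \cite[\S3.4]{ravenel}. Regard it as an element of $\pi_1X$ for $X=S^{-8j}$. On $\pi_1$ of an infinite loop space, the kernel of $h$ consists of the multiples of $2$. So this class has nonzero Hurewicz image and filtration $k/2+1$, where $k=8j$.

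For $X=ko$ we may take $k=0$. The generator of $\pi_8ko$ has Adams filtration $4$, and it is detected by the Stiefel--Whitney class $w_8$; compare \cite[\S1.2]{kuhn}. So the constant $8$ in Theorem~\ref{T:main}(a) cannot be replaced by $2$ or by $3$ minus the logarithmic term, and a bound valid for all connective spectra must allow filtration $4$.
\end{ex}

\end{document}
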